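\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage,xspace}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{example}{Example}[section]

\newcommand{\prob}{$1\mid\,\mid\sum w_jU_j$\xspace}
\newcommand{\dpath}{\textsc{Deadline Path}\xspace}
\newcommand{\wsat}{\textsc{Weighted Formula Satisfiability}\xspace}

\title{Minimizing the Weighted Number of Tardy Jobs is W[SAT]-hard,\\ with Nearly Tight Exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study \prob, the problem of scheduling $n$ jobs on one machine so that the total weight of the tardy jobs is minimum. Heeger and Hermelin showed that it is W[1]-hard when the parameter $k$ is the number of different processing times, and also when it is the number of different weights. We show that in both cases it is W[SAT]-hard and XSLP-hard. Hence it lies in no class W[$t$] unless the W-hierarchy collapses.

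We also locate its running time within a factor of about $n$. For every fixed $k\ge 3$ we give an $O(n^k\lg n)$ time algorithm, and we exclude $O(n^{k-1-\varepsilon})$ time unless the $2^h$ bound for SAT on formulas of treedepth $h$ can be improved exponentially. The previous bounds on the exponent were $k+1$ and, under the Exponential Time Hypothesis (ETH), $\Omega(k/\lg k)$. None of our results assumes ETH. Finally, we solve the problem in pseudo-polynomial time and polynomial space, which is evidence against XNLP-hardness when all numbers are at most $n^{f(k)}$.
\end{abstract}

\section{Introduction}

An instance of the scheduling problem \prob consists of $n$ jobs. Job $j$ has a positive integer \emph{processing time} $p_j$, a positive integer \emph{weight} $w_j$, and a non-negative integer \emph{due date} $d_j$. A \emph{schedule} runs the jobs one after another on a single machine, starting at time $0$. A job is \emph{early} if it finishes by its due date, and \emph{tardy} if it does not. The task is to minimize the total weight of the tardy jobs or, equivalently, to maximize that of the early jobs.

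With a single due date this is \textsc{Knapsack}, and the problem appears in Karp's list of NP-hard problems~\cite{Karp}. Lawler and Moore~\cite{LM} solved it in $O(nP)$ or $O(nW)$ time, where $P=\sum_j p_j$ and $W=\sum_j w_j$, and Sahni~\cite{Sahni} gave a fully polynomial approximation scheme. Its pseudo-polynomial complexity is still being refined~\cite{HMS,JSW}.

\subsection{Parameterized complexity of \boldmath\prob}

When the numbers in the input are large, one may still hope to gain from having few different ones. Let $p_\#$, $w_\#$ and $d_\#$ count the different processing times, weights and due dates. The case $d_\#=1$ is already NP-hard. The other two parameters were studied by Hermelin, Karhi, Pinedo and Shabtay.

\begin{theorem}[\cite{HKPS}]
\label{thm:HKPS}
For constant $k=p_\#$ or $k=w_\#$, \prob can be solved in $O(n^{k+1}\lg n)$ time. It is fixed-parameter tractable for the sum of any two of $p_\#$, $w_\#$ and $d_\#$.
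\end{theorem}

Heeger and Hermelin then showed that one parameter alone is unlikely to suffice.

\begin{theorem}[\cite{HH}]
\label{thm:HH}
For $k=p_\#$ and for $k=w_\#$, \prob is W[1]-hard, and it has no $n^{o(k/\lg k)}$ time algorithm unless ETH fails.
\end{theorem}

Two of the questions they left open concern the strength of this theorem:
\begin{quote}
Does \prob belong to some level of the W-hierarchy? Is the best exponent of $n$ linear in $k$?
\end{quote}
The second question now needs a different assumption as well. Refutations of ETH were announced by OpenAI and by Anthropic in October 2026 (see~\cite{ALPPW,MIT}), and these leave the running time bound of Theorem~\ref{thm:HH} without a basis.

\subsection{Our contribution}

Our first result places the problem above every level of the W-hierarchy.

\begin{theorem}
\label{thm:main}
For $k=p_\#$ and for $k=w_\#$, \prob is W[SAT]-hard and XSLP-hard, even if all numbers in the input are at most $n^{k+O(1)}$.
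\end{theorem}

In particular the problem is W[$t$]-hard for every $t$, and membership in W[$t$] would imply $\mathrm{W}[t]=\mathrm{W[SAT]}$.

For the second question we use SAT on formulas of small treedepth (see Section~\ref{sec:td}). Let $\sigma$ be the infimum of all $c\ge0$ such that satisfiability of a CNF formula $\varphi$, given with an elimination forest of depth $h$, can be decided in $2^{ch}|\varphi|^{O(1)}$ time. Branching along the forest shows that $\sigma\le1$.

\begin{theorem}
\label{thm:exponent}
Fix $k\ge3$, and consider \prob either on instances with $p_\#\le k$ or on instances with $w_\#\le k$.
\begin{itemize}
\item[(a)] The problem can be solved in $O(n^k\lg n)$ time.
\item[(b)] If it can be solved in $O(n^\alpha)$ time for some $\alpha\ge1$, then $\alpha\ge\sigma(k-1)$.
\end{itemize}
\end{theorem}

We call the statement $\sigma=1$ the \emph{treedepth SETH}. It follows from the analogue of the Strong ETH for polynomial-size Boolean formulas. It also follows from the weaker analogues for NC circuits~\cite{AHVW} and for circuits of linear depth~\cite{Lampis}. To our knowledge, none of these hypotheses is affected by the new algorithms for CNF formulas of bounded width.

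\begin{corollary}
\label{cor:lower}
Let $k=p_\#$ or $k=w_\#$.
\begin{itemize}
\item[(i)] Under the treedepth SETH, there are no $k\ge3$ and $\varepsilon>0$ for which \prob can be solved in $O(n^{k-1-\varepsilon})$ time.
\item[(ii)] Suppose \prob can be solved in $f(k)n^{o(k)}$ time. Then $\sigma=0$. Moreover, instances of \textsc{Clique}, \textsc{Dominating Set} and \wsat with size $s$ and parameter $r$ can be solved in $f'(r)s^{o(r)}$ time for some function $f'$.
\end{itemize}
\end{corollary}

So under the treedepth SETH the best exponent lies between $k-1$ and $k$. We do not determine where in this interval it lies.

Problems solved by a dynamic program with $n^{O(k)}$ states often turn out to be XNLP-hard~\cite{BGNS}, and this would be the natural next strengthening of Theorem~\ref{thm:main}. Our last result is an obstacle to it.

\begin{theorem}
\label{thm:space}
\prob can be solved simultaneously in $(nPW)^{O(1)}$ time and in space polynomial in the binary length of the input.
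\end{theorem}

The Slice-wise Polynomial Space Conjecture~\cite{PW,BGNS} says that no XNLP-hard problem can be solved simultaneously in $s^{f(k)}$ time and $f(k)s^{O(1)}$ space, where $s$ is the input size and $f$ is computable. Under this conjecture, Theorem~\ref{thm:space} shows that \prob with numbers bounded by $n^{f(k)}$ is not XNLP-hard. This restriction covers the instances of Theorem~\ref{thm:main}.

\subsection{Technical overview}

The reduction in~\cite{HH} introduces new processing times for every constraint that it checks. Ours checks all clauses of a formula with the same $k$ processing times. It has three steps.

First, we turn the formula into a path problem in an acyclic graph whose arcs have durations, profits and deadlines. A path guesses a separate partial assignment for each clause, and the digits of its duration check that the guesses agree. The check compares a sum with a sum of squares, as in Behrend's construction~\cite{Behrend}, which was applied to \textsc{Subset Sum} by Abboud, Bringmann, Hermelin and Shabtay~\cite{ABHS1}. A deadline can only test the leading digits, so we use the digits as a stack, like Fearnley and Jurdzi\'nski~\cite{FJ} do for one-counter automata. A stack is what a traversal of an elimination forest needs. Profits force the tests to hold with equality; weights and due dates play a similar role in~\cite{ABHS2}.

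Second, we draw the graph on the integer line with only $k$ types of steps. Each vertex becomes an arithmetic progression, which takes one type. Each arc becomes a path that spells out its duration using the other $k-1$ types, and that avoids all the progressions on its way. A duration below $B^{k-1}$ takes a number of steps linear in $B$. This is the source of the exponent $k-1$.

Third, every step becomes a job. We take the weights from a strictly concave function, which forces the early jobs of a good schedule to form a path.

The $O(n^k\lg n)$ algorithm rests on the fact that, during a run of $b$ jobs, due dates matter for only $O(bn^{k-1})$ states of the dynamic program. The remaining states can be advanced over all $b$ jobs at once.

\subsection{Roadmap}

Section~\ref{sec:prelim} collects definitions and standard facts. Sections~\ref{sec:p} and~\ref{sec:w} prove Theorem~\ref{thm:main} for $p_\#$ and $w_\#$, respectively. Section~\ref{sec:lower} derives the running time lower bounds, and Section~\ref{sec:upper} presents the two algorithms.

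\section{Preliminaries}
\label{sec:prelim}

We write $[n]=\{1,\dots,n\}$ and $\mathbb N=\{0,1,\dots\}$. For a sequence $a$ and a set $S$ of indices, $a(S)=\sum_{j\in S}a_j$. Running times of scheduling algorithms count arithmetic operations. Our hard instances have numbers of $O(k\lg n)$ bits, so this convention does not affect the lower bounds.

\subsection{Parameterized complexity primer}

A \emph{parameterized reduction} maps an instance of size $s$ and parameter $r$, in $f(r)s^{O(1)}$ time, to an equivalent instance with parameter at most $f(r)$, for a computable $f$. We use the two classes in Theorem~\ref{thm:main} only through the following complete problems.
\begin{itemize}
\item \wsat asks whether a Boolean formula has a satisfying assignment with exactly $r$ true variables. It is complete for W[SAT], a class that contains W[$t$] for every $t$~\cite{DF}.
\item \textsc{Binary CSP} asks whether variables with explicitly listed domains can be assigned values that satisfy given constraints on pairs of variables. Here the instance comes with a rooted forest of depth $r$ on the variables, in which every constrained pair consists of an ancestor and a descendant. With parameter $r$, this problem is complete for XSLP~\cite{BGP}.
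\end{itemize}

\subsection{Satisfiability and treedepth}
\label{sec:td}

\begin{definition}
An \emph{elimination forest} of a CNF formula is a rooted forest on its variables such that the variables of each clause lie on one root-to-leaf path. Its \emph{depth} is the largest number of vertices on such a path. The \emph{treedepth} of the formula is the smallest depth of an elimination forest.
\end{definition}

The next two lemmas are standard encodings.

\begin{lemma}
\label{lem:formula}
A Boolean formula with $v$ variables and $s$ nodes of fan-in at most two can be converted in polynomial time to an equisatisfiable CNF formula with an elimination forest of depth at most $v+3(\lg s+1)$.
\end{lemma}

\begin{proof}
Introduce a variable for each wire of the formula tree, including the output wire, which is required to be true. Each node is described by clauses on its at most three incident wires and, for a leaf, one input variable. Put the $v$ input variables on a path at the top of the forest. Then choose a node whose deletion leaves components of at most half the size. Append to the path its incident wires that have not been placed yet, and treat the components recursively in separate subtrees. After a node is chosen, all its wires lie on the current path. The recursion has at most $\lg s+1$ levels.
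\end{proof}

\begin{lemma}
\label{lem:sources}
An instance of \wsat or \textsc{Binary CSP} with size $s$ and parameter $r\in[s]$ can be converted in polynomial time to an equivalent CNF formula with an elimination forest of depth $O(r\lg s)$.
\end{lemma}

\begin{proof}
For a formula on $u_1,\dots,u_v$, introduce binary numbers $y_1,\dots,y_r$ of $\lceil\lg(v+1)\rceil$ bits. Replace each $u_a$ by a formula for $\bigvee_i(y_i=a)$, and add the condition that the $y_i$ are distinct elements of $[v]$. The result has polynomial size and $O(r\lg s)$ variables, and Lemma~\ref{lem:formula} applies.

For \textsc{Binary CSP}, replace each variable in the forest by a path of $\lceil\lg s\rceil$ Boolean variables that encode its value. Add one clause for each invalid code and one for each forbidden pair of values.
\end{proof}

Lemma~\ref{lem:formula} also gives the implications stated in the introduction. A fan-in two circuit with $v$ inputs and depth $\varepsilon v$ unfolds to a formula with at most $2^{\varepsilon v+1}$ nodes. If $\sigma<c<1$, its satisfiability can therefore be decided in $2^{cv+O(\varepsilon v)}$ time. For small $\varepsilon$ this is exponentially faster than $2^v$, contrary to the hypotheses of~\cite{AHVW,Lampis}.

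\subsection{EDD schedules}

Number the jobs in earliest due date (EDD) order, so that $d_1\le\dots\le d_n$, and put $d_0=0$. Call $S\subseteq[n]$ \emph{feasible} if $p(S\cap[t])\le d_t$ for all $t\in[n]$. The following fact is classical; see~\cite{LM}.

\begin{lemma}
\label{lem:EDD}
Some schedule makes all jobs of $S$ early if and only if $S$ is feasible.
\end{lemma}

The decision version of \prob thus asks for a feasible set whose weight reaches a given threshold.

\section{Parameter \boldmath$p_\#$}
\label{sec:p}

Let $\varphi$ be a CNF formula with $m\ge1$ non-empty clauses and an elimination forest of depth $h$. The construction depends on two integers $k\ge3$ and $g\ge1$. Put
\[
\beta=\lceil h/g\rceil,\qquad M=2^\beta,\qquad K=4gmM.
\]
We pass through the following problem.

\begin{definition}
An instance of \dpath is an acyclic directed multigraph with a source, a sink and a target $\tau\in\mathbb N$. Each arc $e$ has a \emph{duration} $a(e)\in\mathbb N$, a \emph{profit} $b(e)\in\mathbb N$ and a \emph{deadline} $\delta(e)\in\mathbb N\cup\{\infty\}$. A \emph{solution} is a source-sink path of total profit at least $\tau$ such that, for each of its arcs $e$, the total duration up to and including $e$ is at most $\delta(e)$.
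\end{definition}

An instance is \emph{layered} if its vertices are split into layers $0,1,\dots,L$, every arc goes from one layer to the next, and the first and last layers contain only the source and the sink.

\subsection{Rows and blocks}

For each clause, choose a root-to-leaf path that contains its variables. Order the clauses by the depth-first order of these leaves, and call the paths $\Pi_1,\dots,\Pi_m$. For $j<m$, let $\lambda_j$ be the number of vertices in the common prefix of $\Pi_j$ and $\Pi_{j+1}$.

The paths through any one variable are consecutive in this order. Hence $\varphi$ is satisfiable if and only if there are $m$ strings of $g\beta$ bits, called \emph{rows}, with two properties. First, row $j$ satisfies clause $j$ when its $t$th bit is assigned to the $t$th variable of $\Pi_j$, and surplus bits are ignored. Second, rows $j$ and $j+1$ agree on their first $\lambda_j$ bits.

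Cut row $j$ into $g$ \emph{blocks} of $\beta$ bits, read as integers $z_{j,1},\dots,z_{j,g}\in\{0,\dots,M-1\}$. For $j<m$ let $f_j=\lfloor\lambda_j/\beta\rfloor+1\in[g+1]$, and let $f_m=0$. The conditions on the matrix $(z_{j,i})$ become:
\begin{itemize}
\item[(C1)] Row $j$ satisfies clause $j$, for every $j$.
\item[(C2)] If $j<m$ and $f_j\le g$, then $z_{j,f_j}$ and $z_{j+1,f_j}$ agree on their first $\lambda_j\bmod\beta$ bits.
\item[(C3)] If $1\le i<f_j$, then $z_{j,i}=z_{j+1,i}$.
\end{itemize}

We enforce (C1) and (C2) with a layered graph $G$ that reads the matrix row by row, one entry per arc. A vertex records the current position $(j,i)$ and whether clause $j$ has been satisfied yet. It also records $z_{j-1,f_{j-1}}$ and $z_{j,f_j}$, if these entries exist and have been read. It has an outgoing arc for each value of the next entry, unless that value violates (C2) or ends a row that violates (C1). All arcs for the last entry lead to the sink.

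The graph $G$ has $O(gmM^2)$ vertices and $O(gmM^3)$ arcs. Its source-sink paths correspond to the matrices that satisfy (C1) and (C2).

\subsection{Consistency gadget}

We now choose durations, profits and deadlines that enforce (C3). Cut column $i$ after every row $j$ with $f_j\le i$, and call the pieces \emph{runs}. Condition (C3) says that the matrix is constant on each run. In a run of length $\ell$, give the last entry the coefficient $c_{j,i}=-(\ell-1)$, and every other entry the coefficient $c_{j,i}=1$. Define
\[
D_{j,i}=\sum_{j'\le j}c_{j',i}\,z_{j',i}\quad(i\in[g]),
\qquad
D_{j,0}=\sum_{j'\le j}\,\sum_{i\in[g]}c_{j',i}\,z_{j',i}^2 .
\]

\begin{lemma}
\label{lem:squares}
Condition (C3) holds if and only if $D_{j,i}=0$ for all $j\in[m]$ and $f_j\le i\le g$.
\end{lemma}

\begin{proof}
The equations with $i\ge1$ say that $\sum c_{j,i}z_{j,i}=0$ on every run. The only equation with $i=0$ is $D_{m,0}=0$. The coefficients of a run sum to zero, so (C3) implies all these equations. Conversely, on a run with last entry $z^*$ we have
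\[
\sum(z_{j,i}-z^*)^2=\sum c_{j,i}z_{j,i}^2-2z^*\sum c_{j,i}z_{j,i}.
\]
If the equations hold, then the right-hand sides, summed over all runs, give $D_{m,0}=0$. So every run is constant.
\end{proof}

We store the $D_{j,i}$ as signed digits of one number. Let $K_0=1$ and $K_i=K^{i+1}$ for $i\in[g+1]$, and put
\[
X_j=\sum_{i=0}^{g}K_iD_{j,i},\qquad H_j=\sum_{i=f_j}^{g}K_iD_{j,i}.
\]
Thus $H_j$ consists of the leading digits of $X_j$ that have to vanish after row $j$.

In each column, the positive coefficients sum to at most $m$ and the negative ones to at least $-m$. So $|D_{j,i}|<mM$ for $i\ge1$, and $|D_{j,0}|<gmM^2$. In both cases $K_i|D_{j,i}|<K_{i+1}/4$, and therefore
\begin{equation}
\label{eq:digits}
\sum_{i<i'}K_i|D_{j,i}|<K_{i'}/2\qquad\text{for }0\le i'\le g+1.
\end{equation}

Let $A=K^{g+3}/2$, and let $\nu_{j,i}$ be the number of rows $j'\ge j$ with $f_{j'}\le i$. An arc $e$ that reads the value $z$ at position $(j,i)$ has the following characteristics:
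\begin{itemize}
\item $a(e)=A+c_{j,i}(K_iz+z^2)$.
\item $b(e)=A+c_{j,i}(\nu_{j,i}K_iz+z^2)$.
\item $\delta(e)=jgA+\lfloor K_{f_j}/2\rfloor$ if $i=g$, and $\delta(e)=\infty$ otherwise.
\end{itemize}
The target is $\tau=mgA$. The terms added to $A$ have absolute value at most $2m^2MK^{g+1}<A$, so all durations and profits lie in $[0,K^{g+3})$.

\begin{lemma}
\label{lem:consistency}
The instance $G$ has a solution if and only if $\varphi$ is satisfiable.
\end{lemma}

\begin{proof}
Consider a source-sink path and its matrix. Its duration at the end of row $j$ is $jgA+X_j$. By the choice of $\nu_{j,i}$, and since $f_j=0$ only for $j=m$, its total profit is $mgA+\sum_jH_j$.

The number $H_j$ is a multiple of $K_{f_j}$, and $|X_j-H_j|<K_{f_j}/2$ by~\eqref{eq:digits}. Hence the deadline of row $j$ is met if and only if $H_j\le0$. The target is reached if and only if $\sum_jH_j\ge0$. So the path is a solution exactly when $H_j=0$ for all $j$.

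By~\eqref{eq:digits}, the lower terms of $H_j$ cannot cancel a nonzero higher term. Thus $H_j=0$ if and only if $D_{j,i}=0$ for all $f_j\le i\le g$. By Lemma~\ref{lem:squares}, the solutions correspond to the matrices that satisfy (C1), (C2) and (C3).
\end{proof}

\subsection{Track and bridge gadget}
\label{sec:bridges}

Next we build an equivalent instance $G'$ whose vertices are integers. We call its arcs \emph{steps}, and the \emph{span} of a step $(u,v)$ is $v-u$.

Number the vertices of $G$ as $1,\dots,N$ and its arcs as $e_1,\dots,e_\mu$, both layer by layer. Put
\[
B=\bigl\lceil K^{(g+3)/(k-1)}\bigr\rceil,\qquad R=kB,\qquad q=N+1,\qquad Q=q(q+1).
\]
All durations and profits in $G$ are less than $B^{k-1}$. There are $k$ types of steps:
\begin{center}
\begin{tabular}{c|c|c}
Type $t$ & Span $q_t$ & Duration $a_t$\\ \hline
$0$ & $Q$ & $0$\\
$1$ & $q$ & $q$\\
$2,\dots,k-1$ & $q+1$ & $(q+1)B^{t-1}$
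\end{tabular}
\end{center}

The \emph{track} of a vertex $i\in[N]$ consists of the integers $i,\,Q+i,\,\dots,\,\mu RQ+i$, joined in this order by steps of type $0$. The source of $G'$ is $1$ and its sink is $\mu RQ+N$.

Consider an arc $e_r=(i,j)$, and write $a(e_r)=\sum_{t=1}^{k-1}x_tB^{t-1}$ with $0\le x_t<B$. The \emph{bridge} of $e_r$ is a path that starts at $(r-1)RQ+i$, on track $i$, and has three parts:
\begin{enumerate}
\item First come $i$ steps of type $1$ and then $q-i$ steps of type $2$. Their total span is $Q-i$, so they end at a multiple of $Q$.
\item Next, for $t=1,\dots,k-1$, come $x_tQ/q_t$ steps of type $t$, of total span $x_tQ$.
\item Last come $j$ steps of type $2$ and then $q+1-j$ steps of type $1$. Their total span is $Q+j$.
\end{enumerate}
The graph $G'$ is the union of all tracks and bridges.

\begin{example}
Take $N=2$, $k=3$ and $B=2$, so that $q=3$ and $Q=12$. The tracks are $1,13,25,\dots$ and $2,14,26,\dots$. If $e_1=(1,2)$ has duration $1$, then its bridge is
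\[
1,\ \underbrace{4,\ 8,\ 12}_{\text{part 1}},\ \underbrace{15,\ 18,\ 21,\ 24}_{\text{part 2}},\ \underbrace{28,\ 32,\ 35,\ 38}_{\text{part 3}} .
\]
\end{example}

\begin{lemma}
\label{lem:disjoint}
The bridge of $e_r=(i,j)$ lies in the interval $[(r-1)RQ,\,rRQ)$ and ends on track $j$. None of its inner vertices lies on a track.
\end{lemma}

\begin{proof}
The bridge ends at $\bigl((r-1)R+2+\sum_tx_t\bigr)Q+j$. Since $2+(k-1)(B-1)<R$ and $j<Q$, the first claim follows.

Track vertices have residues $1,\dots,q-1$ modulo $Q$. The first $i$ steps of the bridge reach the residues $i+xq$ with $1\le x\le i$. The last $q+1-j$ steps, except for the final one, reach the residues $j+xq$ with $j<x\le q$. All these numbers lie in $[q,Q)$. Every other inner vertex is divisible by $q$ or by $q+1$. So is its residue, which is therefore $0$ or at least $q$.
\end{proof}

For a vertex $i$ in layer $\ell$ of $G$, put
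\[
\theta(i)=\ell\,Q(B+1)+(a_2-a_1)(i-1).
\]
This function is increasing and $\theta(1)=0$. The duration of the bridge of $e=(i,j)$ is
\begin{equation}
\label{eq:bridge}
Q\,a(e)+(q+1+i-j)\,a_1+(q-i+j)\,a_2=Q\,a(e)+\theta(j)-\theta(i).
\end{equation}
Give the first step of this bridge the profit $Q\,b(e)+\theta(j)-\theta(i)$, and give its last step the deadline $Q\,\delta(e)+\theta(j)$. All other profits in $G'$ are $0$ and all other deadlines are $\infty$. The target is $\tau'=Q\tau+\theta(N)$.

\begin{lemma}
\label{lem:bridges}
The instance $G'$ has $O(kN\mu B)$ steps. It has a solution if and only if $G$ does.
\end{lemma}

\begin{proof}
The tracks have $N\mu R$ steps in total, and each bridge has at most $RQ/q=R(N+2)$.

By Lemma~\ref{lem:disjoint}, a source-sink path of $G'$ consists of track segments and whole bridges, and the arcs of these bridges form a source-sink path of $G$. Conversely, a source-sink path of $G$ uses its arcs in increasing order of index, so their bridges can be joined along the tracks.

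Compare two corresponding paths. The terms $\theta(j)-\theta(i)$ telescope. If the path in $G$ has duration $x$ and profit $y$ after the arc $e=(i,j)$, then the path in $G'$ has duration $Qx+\theta(j)$ and profit $Qy+\theta(j)$ after the bridge of $e$. So one path is a solution if and only if the other is.
\end{proof}

\subsection{The jobs}
\label{sec:jobs}

Subtract $1$ from every vertex of $G'$. The source is now $0$, and the sink is the largest vertex, which we call $U$. From here on $a$, $b$ and $\delta$ refer to $G'$. Let $C$ be one more than the sum of all durations and profits in $G'$. Replace each deadline $\delta(e)$ by $\min\{\delta(e),C-1\}$; this does not change the solutions.

Call a pair of strictly increasing functions $\pi,\omega:\{0,\dots,U\}\to\mathbb N$ \emph{concave} if $\pi(0)=\omega(0)=0$ and $\omega=\Phi\circ\pi$ for some strictly increasing, strictly concave real function $\Phi$ on $[0,\pi(U)]$. Given such a pair, we create one job for each step $e=(u,v)$:
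\begin{itemize}
\item $p_e=C\,(\pi(v)-\pi(u))+a(e)$.
\item $w_e=C\,(\omega(v)-\omega(u))+b(e)$.
\item $d_e=C\,\pi(v)+\delta(e)$.
\end{itemize}

\begin{lemma}
\label{lem:jobs}
For any concave pair, $G'$ has a solution if and only if some schedule has early jobs of total weight at least $C\omega(U)+\tau'$.
\end{lemma}

\begin{proof}
Suppose the jobs of a source-sink path are run first, in path order. The job of $e=(u,v)$ then ends at time $C\pi(v)$ plus the duration of the path up to and including $e$. The total weight of these jobs is $C\omega(U)$ plus the profit of the path. So the path is a solution if and only if its jobs are all early and reach the threshold.

It remains to show that the early jobs of any schedule that reaches the threshold form such a path. We may assume that they precede all tardy jobs. Let their steps be $(u_1,v_1),\dots,(u_\ell,v_\ell)$, in the order of processing. Put $x_0=0$ and $x_t=x_{t-1}+\pi(v_t)-\pi(u_t)$. Since the $t$th job is early, $Cx_t\le C\pi(v_t)+C-1$, and so $x_t\le\pi(v_t)$.

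Thus $[x_{t-1},x_t]$ has the same length as $[\pi(u_t),\pi(v_t)]$ and does not lie further to the right. Strict concavity gives
\[
\omega(v_t)-\omega(u_t)\le\Phi(x_t)-\Phi(x_{t-1}),
\]
with equality only if the two intervals coincide. Summing over $t$, we get
\[
\Omega:=\sum_t\bigl(\omega(v_t)-\omega(u_t)\bigr)\le\Phi(x_\ell)\le\omega(U).
\]
The early jobs weigh less than $C(\Omega+1)$ and at least $C\omega(U)$. As $\Omega$ is an integer, $\Omega\ge\omega(U)$, and all the inequalities above are tight. Therefore $u_1=0$, $u_{t+1}=v_t$ for $t<\ell$, and $v_\ell=U$.
\end{proof}

\subsection{Correctness}

The following lemma sums up the construction.

\begin{lemma}
\label{lem:final}
Given $\varphi$, its elimination forest, $k\ge3$ and $g\ge1$, one can construct an equivalent instance of \prob with $p_\#=k$ and
\[
n=O\bigl(k\cdot K^{5+(g+3)/(k-1)}\bigr)
\]
jobs, where $K=4gm\,2^{\lceil h/g\rceil}$. All its numbers are at most $n^{k+O(1)}$, and the construction takes $n\,(k|\varphi|\lg n)^{O(1)}$ time.
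\end{lemma}

\begin{proof}
Use the concave pair $\pi(u)=u$ and $\omega(u)=2Uu-u^2$. Equivalence follows from Lemmas~\ref{lem:consistency}, \ref{lem:bridges} and~\ref{lem:jobs}. A step of type $t$ yields the processing time $Cq_t+a_t$, so $p_\#\le k$. If $p_\#<k$, we add jobs with due date $0$, which are never early, until $p_\#=k$.

The bound on $n$ follows from Lemma~\ref{lem:bridges}, since $N\mu=O(g^2m^2M^5)=O(K^5)$. The tracks alone contribute $N\mu kB$ jobs, so $N,\mu,k,B\le n$. Hence $Q$, $U$ and $\theta(N)$ are $n^{O(1)}$, and $C$ and $\tau'$ are at most $B^{k-1}n^{O(1)}$. This bounds all numbers in the instance. Each arc, step and job is computed directly from its definition, which gives the running time.
\end{proof}

To prove Theorem~\ref{thm:main} for $p_\#$, take an instance of \wsat or \textsc{Binary CSP} with size $s$ and parameter $r$. Apply Lemma~\ref{lem:sources}, and then Lemma~\ref{lem:final} with $g=r$ and $k=r+4$. Since $h=O(r\lg s)$, we have $K=s^{O(1)}$ and $n=O(kK^6)$. This is a polynomial-time reduction with $p_\#=r+4$.

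\section{Parameter \boldmath$w_\#$}
\label{sec:w}

For $w_\#$ we keep the graph $G$ and change the two later stages.

\subsection{Track and bridge gadget}

Durations and profits exchange their roles in Section~\ref{sec:bridges}. A step of type $t$ now has span $q_t$ and \emph{profit} $a_t$, and the bridge of $e=(i,j)$ is built from the base-$B$ digits of $b(e)$. The first step of this bridge has duration $Q\,a(e)+\theta(j)-\theta(i)$. All other steps have duration $0$. The deadlines and the target are defined as before.

Lemma~\ref{lem:disjoint} holds for any choice of digits. By the computation in~\eqref{eq:bridge}, the bridge of $e$ has profit $Q\,b(e)+\theta(j)-\theta(i)$. So every bridge has the same total duration, total profit and final deadline as before, and the proof of Lemma~\ref{lem:bridges} applies unchanged.

\subsection{Correctness}

\begin{lemma}
\label{lem:finalw}
Lemma~\ref{lem:final} holds with $w_\#$ in place of $p_\#$.
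\end{lemma}

\begin{proof}
Apply Section~\ref{sec:jobs} to the new graph $G'$ with $\pi(u)=u^2$ and $\omega(u)=u$. This pair is concave, with $\Phi(x)=\sqrt x$. A step of type $t$ yields the weight $Cq_t+a_t$, so $w_\#\le k$. The rest of the proof of Lemma~\ref{lem:final} is unchanged.
\end{proof}

Choosing $g=r$ and $k=r+4$ again completes the proof of Theorem~\ref{thm:main}.

\section{Running Time Lower Bounds}
\label{sec:lower}

So far $g$ was close to $k$. For the sharp bound we fix $k$ and let $g$ be much larger.

\begin{proof}[Proof of Theorem~\ref{thm:exponent}(b)]
Fix $g$. Given $\varphi$ and an elimination forest of depth $h$, apply Lemma~\ref{lem:final} or Lemma~\ref{lem:finalw}. Since $K=O(m2^{h/g})$ and $5+3/(k-1)<7$, the number of jobs is
\[
n\le|\varphi|^{O(1)}\cdot2^{(1/(k-1)+7/g)h}.
\]
An $O(n^\alpha)$ time algorithm therefore shows that $\sigma\le\alpha/(k-1)+7\alpha/g$. This holds for every $g$, and so $\alpha\ge\sigma(k-1)$.
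\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:lower}]
Part (i) is the case $\sigma=1$ of Theorem~\ref{thm:exponent}(b). In part (ii), the same theorem gives $\sigma(k-1)\le o(k)$, and so $\sigma=0$. The reduction for Theorem~\ref{thm:main} runs in polynomial time and has $k=r+4$, which yields the algorithm for \wsat. Both \textsc{Clique} and \textsc{Dominating Set} are special cases of that problem with the same parameter.
\end{proof}

\section{Upper Bounds}
\label{sec:upper}

In this section the jobs are in EDD order. By Lemma~\ref{lem:EDD}, we look for a feasible set of maximum weight.

\subsection{Saving a factor of \boldmath$n$}

We need a known consequence of the matrix searching algorithm of Aggarwal et al.~\cite{SMAWK}. It was applied to \textsc{Knapsack} in~\cite{AT}, and convolution methods were applied to \prob in~\cite{HMS}.

\begin{lemma}[\cite{SMAWK,AT}]
\label{lem:smawk}
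Let $F$ be any sequence over $\mathbb Z\cup\{-\infty\}$, and let $V$ be an integer sequence with non-increasing differences, both of length at most $\ell$. All values $\max_x(F(y-x)+V(x))$, together with maximizers, can be computed in $O(\ell)$ time.
\end{lemma}

We use this lemma far from the due dates and recursion near them. A similar split is used for stencil computations with boundary conditions~\cite{Ahmad}.

The \emph{key} $\kappa$ of a job, or of a set of jobs, is its processing time if the parameter is $p_\#$, and its weight if the parameter is $w_\#$. After adding jobs with due date $0$, we may assume that the jobs have exactly $k$ keys $\kappa_1<\dots<\kappa_k=\Delta$. The \emph{profile} of a set is the vector in $\{0,\dots,n\}^k$ that counts its jobs of each key. The \emph{value} of a set $S$ is $w(S)-p(S)$.

We say that $S$ \emph{dominates} $S'$ if $p(S)\le p(S')$ and $w(S)\ge w(S')$. Two sets with the same profile have the same key, so the one with larger value dominates the other. A \emph{table} is a family of sets with distinct profiles. To \emph{merge} tables, we keep one set of largest value for each profile.

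Let $\mathcal T$ be a non-empty table of feasible subsets of $[s]$, and let $t>s$. An \emph{extension} of $\mathcal T$ is a set $S\cup X$ with $S\in\mathcal T$ and $X\subseteq\{s+1,\dots,t\}$. The procedure $\textsc{Extend}(\mathcal T,s,t)$ works as follows, with $b=t-s$.

If $b=1$, it merges $\mathcal T$ with the feasible sets of the form $S\cup\{t\}$ with $S\in\mathcal T$. Otherwise, let $S^*\in\mathcal T$ have the largest key. Call $S\in\mathcal T$ \emph{far} if $\kappa(S)\le\kappa(S^*)-b\Delta$, and \emph{near} otherwise. Then:
\begin{enumerate}
\item For each attainable profile, find an extension of the far sets that has this profile and the largest value, ignoring due dates. Discard it if its processing time exceeds $d_s$.
\item With $u=\lfloor(s+t)/2\rfloor$, compute $\textsc{Extend}(\textsc{Extend}(\mathcal T_{\mathrm{near}},s,u),u,t)$.
\item Merge the two results.
\end{enumerate}

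\begin{lemma}
\label{lem:extend}
The procedure returns a table of feasible extensions of $\mathcal T$. Every feasible extension of $\mathcal T$ is dominated by a member of this table.
\end{lemma}

\begin{proof}
We use induction on $b$, the case $b=1$ being clear. A set kept in step 1 extends a feasible subset of $[s]$ and has processing time at most $d_s$, so it is feasible. The sets from step 2 are feasible extensions by induction.

Consider a feasible set $S\cup X_1\cup X_2$, where $S$ is near, $X_1\subseteq(s,u]$ and $X_2\subseteq(u,t]$. The inner call returns a set $S'$ that dominates $S\cup X_1$. Then $S'\cup X_2$ is feasible and dominates $S\cup X_1\cup X_2$. The outer call returns a set that dominates $S'\cup X_2$.

Now let $Y$ be a feasible extension of a far set. Step 1 finds a set $Y'$ with the same profile that dominates $Y$. If $Y'$ is kept, we are done. If not, then $p(Y')>d_s\ge p(S^*)$. On the other hand, $\kappa(Y')\le\kappa(S^*)$, because $Y'$ adds at most $b$ jobs to a far set. So the key must be the weight, and $S^*$ dominates $Y'$. As $S^*$ is near, it is covered by the previous paragraph.
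\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exponent}(a)]
By Lemma~\ref{lem:extend}, the table $\textsc{Extend}(\{\emptyset\},0,n)$ contains an optimal set. We store each set by its processing time, its weight and a back pointer. We show that a call on $b$ jobs takes $O(bn^{k-1})$ time apart from its recursive calls. Each of the $O(\lg n)$ levels of the recursion then takes $O(n^k)$ time.

The keys in the input table of a call on $b$ jobs differ by at most $6b\Delta$. This is trivial for the first call. Any other call has a parent on $b'\le3b$ jobs, and its input consists of extensions of the parent's near sets. Their keys are within $b'\Delta$ of the key of the parent's set $S^*$.

It follows that the keys of all extensions in the call lie in an interval $J$ of length $7b\Delta$. Their profiles lie in
\[
\Gamma=\Bigl\{c\in\{0,\dots,n\}^k:\ \sum_ic_i\kappa_i\in J\Bigr\}.
\]
For fixed $c_1,\dots,c_{k-1}$, at most $7b+1$ consecutive values of $c_k$ are possible. So $\Gamma$ fits in an array of size $O(bn^{k-1})$, and splitting and merging tables takes this much time.

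For step 1, let $F(c)$ be the value of the far set with profile $c\in\Gamma$, or $-\infty$ if there is none. Let $V_i(x)$ be the sum of the $x$ largest values among the jobs in $(s,t]$ with key $\kappa_i$. These sequences have non-increasing differences, and sorting gives them in $O(b\lg b)$ time. For $i=1,\dots,k$ in turn, replace $F$ by
\[
c\mapsto\max_x\bigl(F(c-x\mathbf e_i)+V_i(x)\bigr),
\]
where $\mathbf e_i$ is the $i$th unit vector and $F=-\infty$ outside $\Gamma$. A line parallel to $\mathbf e_i$ meets $\Gamma$ in consecutive points. After truncating $V_i$ to their number, Lemma~\ref{lem:smawk} updates these points in linear time. So step 1 takes $O(bn^{k-1})$ time as well.
\end{proof}

\subsection{Polynomial space}

We count feasible sets by evaluating polynomials, following Lokshtanov and Nederlof~\cite{LN} and Kane~\cite{Kane}. The additional difficulty is that there are $n$ due date constraints. We handle them by recursion on the digits of the processing times.

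Assume $n\ge2$, and let $\mathbb F$ be a prime field with more than $n^2$ elements. For $\ell\in[n]$, $a\in\mathbb N^\ell$, $b\in\mathbb Z^\ell$ and $z\in\mathbb F^\ell$, define
\[
Z(a,b,z)=\sum_S\prod_{j\in S}z_j,
\]
where $S$ ranges over the subsets of $[\ell]$ with $a(S\cap[t])\le b_t$ for all $t\in[\ell-1]$ and $a(S)=b_\ell$.

\begin{lemma}
\label{lem:count}
$Z(a,b,z)$ can be computed in polynomial space and in $(1+\max_ja_j)^{10}$ times polynomial time. Both polynomials are in $n$, $\lg|\mathbb F|$ and the binary length of $(a,b)$.
\end{lemma}

\begin{proof}
If $a=0$, then $Z=\prod_j(1+z_j)$ when $b\ge0$ and $b_\ell=0$, and $Z=0$ otherwise. If $a\ne0$, write $a_j=na'_j+r_j$ with $0\le r_j<n$, and put $b'_t=\lfloor b_t/n\rfloor-n$.

The \emph{state} of $S$ at time $t$ is the triple $(t,x,y)$ with $x=a'(S\cap[t])$ and $y=r(S\cap[t])$. We have $0\le y<n^2$ and $a(S\cap[t])=nx+y$. So if $x\le b'_t$, then $a(S\cap[t])\le b_t$ holds regardless of $y$. Call an integer triple $(t,x,y)$ with $0\le y<n^2$ \emph{critical} in each of the following cases:
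\begin{itemize}
\item It is $(0,0,0)$.
\item $0<t<\ell$, $x>b'_t$ and $nx+y\le b_t$.
\item $t=\ell$ and $nx+y=b_\ell$.
\end{itemize}
In the second case $x\le b'_t+n$, so there are at most $n^4$ critical triples. A set $S$ contributes to $Z$ if and only if its state at time $\ell$ is critical and, at each time $0<t<\ell$, its state either is critical or has $x\le b'_t$. These two alternatives exclude each other.

Group the contributing sets by their sequence of critical states. Let $(s,x,y)$ and $(t,x',y')$ be consecutive in such a sequence. Independently of the other parts of $S$, the part $X=S\cap(s,t]$ can be any set with
\[
a'(X\cap[u])\le b'_u-x\ \text{ for }s<u<t,\qquad a'(X)=x'-x,\qquad r(X)=y'-y.
\]
The sum of $\prod_{j\in X}z_j$ over these sets is the coefficient of $\xi^{y'-y}$ in the polynomial
\[
Z\Bigl((a'_j)_{s<j\le t},\ (b'_{s+1}-x,\dots,b'_{t-1}-x,\,x'-x),\ (z_j\xi^{r_j})_{s<j\le t}\Bigr).
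\]
Its degree is less than $n^2$, so we obtain the coefficient by interpolation from $n^2$ recursive calls. We compute these coefficients for all pairs of critical triples with $s<t$. Then $Z(a,b,z)$ is the sum of their products along all sequences from time $0$ to time $\ell$, which a dynamic program on the critical triples computes.

Each call makes at most $n^{10}$ recursive calls, and the recursion depth is at most $1+\log_n\max_ja_j$. So there are $O((n\max_ja_j)^{10})$ calls in total. The entries of $b$ gain $O(\lg n)$ bits per level, and so each call uses polynomial time and space of its own.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:space}]
For $0\le x\le\min\{P,d_n\}$ and $0\le y\le W$, let $N_{x,y}$ be the number of feasible sets with processing time $x$ and weight $y$. Let $\rho>\max\{n^2,W+1\}$ be a prime. For an integer $i$ with $|i|\le W$, the sum of $\zeta^i$ over all nonzero $\zeta\in\mathbb F_\rho$ is $-1$ if $i=0$ and $0$ otherwise. Hence
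\[
N_{x,y}\equiv-\sum_{\zeta\ne0}\zeta^{-y}\,Z\bigl(p,\,(d_1,\dots,d_{n-1},x),\,(\zeta^{w_j})_{j\in[n]}\bigr)\pmod\rho .
\]
Since $N_{x,y}\le2^n$, it is zero if and only if it vanishes modulo each of the $n$ smallest such primes. These primes are at most $(nW)^{O(1)}$. We go through all $x$, $y$, $\rho$ and $\zeta$, apply Lemma~\ref{lem:count} while reusing space, and report the largest $y$ with $N_{x,y}\ne0$ for some $x$. An optimal set is found by deleting jobs one at a time as long as the optimum does not drop.
\end{proof}

\section{Conclusions}

For both $p_\#$ and $w_\#$, we have shown that \prob is hard for the entire W-hierarchy, and that under the treedepth SETH its exponent lies between $k-1$ and $k$. The following questions remain.
\begin{itemize}
\item Can the last factor of $n$ be removed from the algorithm, or added to the lower bound?
\item Is the problem XNLP-hard when the numbers may be exponential in $n$? Theorem~\ref{thm:space} gives no evidence in that range.
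\item Is there a natural class for which the problem is complete, at least when the numbers are bounded by $n^{f(k)}$?
\end{itemize}

\end{document}
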